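\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hi}{{\cal H}}
\newcommand{\A}{{\cal A}}
\newcommand{\C}{{\cal C}}
\newcommand{\R}{{\cal R}}
\newcommand{\W}{{\cal W}}
\newcommand{\ox}{\overline{x}}
\newcommand{\oL}{\overline{L}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{propo}{Proposition}[section]

\begin{document}
\title{Fuzzy circle and fuzzy sphere through weighted shifts of harmonic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The main result of Fiore and Pisacane on their $O(D)$-equivariant fuzzy circle and sphere ($D=2,3$) has three parts: the coordinates obey Snyder-type relations and generate all observables; the observables are realized through $Uso(D+1)$; and the fuzzy version of every bounded function converges strongly to that function. We derive the first two parts in full from one short identity, with no Clebsch--Gordan coefficients. On the circle we derive the third from one Hilbert--Schmidt estimate, under a weaker hypothesis on the confining potential. On the 2-sphere we do not prove the third part as stated, because it is false: we construct a continuous counterexample. We prove instead that it holds for all bounded functions on a dense set of states, for all $C^2$ functions on all states, and for all bounded functions on all states once the upper half of the energy levels is projected out.
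\end{abstract}

\section{Introduction}

In Snyder's spacetime \cite{Snyder} the commutator of two coordinates is an angular momentum component. In the fuzzy sphere of Madore \cite{Madore} it is again a coordinate; the algebra is then finite-dimensional, but parity is lost. Fiore and Pisacane \cite{FP} obtained finite-dimensional models of Snyder type, covariant under the whole of $O(D)$, by confining a particle near the unit sphere of $\RR^D$ and discarding the states above an energy cutoff. The models depend on the highest angular momentum $\Lambda\ge1$ that is kept and on the stiffness $k$ of the well. For $D=2,3$ their main result consists of the following assertions.
\begin{itemize}
\item[(A)] The projected coordinates $\ox^i$ obey Snyder-type relations and generate the algebra $\A_\Lambda$ of all observables \cite[Propositions 3.1, 4.1]{FP}.
\item[(B)] $\A_\Lambda$ is, $O(D)$-equivariantly, the image of $Uso(D+1)$ in an irreducible representation \cite[Propositions 3.2, 4.2]{FP}.
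\item[(C)] If $k(\Lambda)$ grows fast enough, the fuzzy versions of any two bounded functions $f,g$ have the strong limits \cite[Propositions 3.3, 4.3]{FP}
\be
\hat f_\Lambda\to f,\qquad \widehat{(fg)}_\Lambda\to fg,\qquad \hat f_\Lambda\hat g_\Lambda\to fg\qquad(\Lambda\to\infty). \label{limits}
\ee
\end{itemize}
The growth required in (C) is $k\ge2\Lambda(\Lambda+1)(2\Lambda+1)^2$ for $D=2$, and $k\ge2^{3\Lambda+3}\Lambda^{\Lambda+5}(\Lambda+1)$ for $D=3$.

The proofs in \cite{FP}, like the extension to $D>3$ in \cite{Pisacane}, work with explicit matrix elements between spherical harmonics. The simplest treatment known to us is Fiore's \cite{Fiore}. It replaces that basis by harmonic polynomials, constructs the trace-free symmetric projectors of all ranks, and reaches (B) by identifying the states with harmonic polynomials in $D+1$ variables.

Here we keep the harmonic polynomials but need neither the projectors nor the extra variable. We attach arbitrary weights to the raising and lowering parts of the commuting coordinates and compute one product. One choice of weights gives (A), another gives (B). On the circle, $\hat f_\Lambda$ is close in norm to a Toeplitz matrix, which gives (C) for all $k>\Lambda^4/8$. This proves five of the six propositions at full strength.

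The sixth, namely (C) for $D=3$, is false for every admissible $k(\Lambda)$: there is a continuous function on $S^2$ which is not the strong limit of any sequence of combinations of fuzzy spherical harmonics (Proposition \ref{counter}). We replace it by Proposition \ref{conv3}, which also needs only $k>\Lambda^4/8$.

Several ingredients are borrowed. The splitting of a coordinate into raising and lowering parts is classical, and so is the use of rescaled shift operators to pass from $so(D)$ to $so(D+1)$ \cite{GT}. The weights and the rescaling used for (B) are those of \cite{FP}. The commutative limit is also treated in \cite{Fiore}, which to our recollection already compares the reduced matrix elements of fuzzy and ordinary harmonics; we claim no novelty for that idea. The Toeplitz matrices that appear below are the spectral truncations of \cite{DLM,CvS}.

Section \ref{genset} contains the arguments common to both dimensions. Sections \ref{D2} and \ref{D3} specialize them to the circle and the sphere and treat the limit. Section \ref{final} collects some remarks, and the Appendix constructs the counterexample. No result of \cite{FP,Pisacane,Fiore} is used in the proofs.

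\section{General setting}
\label{genset}

Let $D\in\{2,3\}$, let $t^i$ be the restriction of $x^i$ to $S^{D-1}$, and let $u:=t^1+it^2$. Repeated vector indices are summed. We give $S^{D-1}$ its invariant probability measure and identify a bounded measurable function $f\in B(S^{D-1})$ with the operator of multiplication by $f$. The ${\cal L}^2$, operator and Hilbert--Schmidt norms are written $\|\cdot\|$, $\|\cdot\|_{op}$, $\|\cdot\|_{HS}$.

We use the following textbook facts on spherical harmonics (see e.g. \cite{DaiXu,Helgason}). ${\cal L}^2(S^{D-1})$ is the orthogonal sum of the spaces $V_l$ of harmonic homogeneous polynomials of degree $l$. Each $V_l$ is spanned by the powers $(\zeta\cdot t)^l$ with $\zeta\in\CC^D$ {\it null}, i.e. $\zeta\cdot\zeta=0$. It is preserved by $L_{ij}:=-i(x^i\partial_j-x^j\partial_i)$, and on it $L^2:=\frac12L_{ij}L_{ij}=l(l+D-2)$. For $D=3$ the $V_l$ are inequivalent irreducible representations of $SO(3)$, and an orthonormal basis $\{Y_l^m\}$ of $V_l$ obeys $\sum_m|Y_l^m|^2=2l+1$.

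Let $\tP_l$ project on $V_l$, let $P_\Lambda$ project on $\Hi_\Lambda:=\bigoplus_{l\le\Lambda}V_l$, and set $\lambda:=\sum_ll\tP_l$ and $\oL_{ij}:=L_{ij}P_\Lambda$. Elements of $\A_\Lambda:=End(\Hi_\Lambda)$ are extended by zero to $\Hi_\Lambda^\perp$.

For $p\in V_l$ put
\be
b^ip:=\frac{\partial_ip}{2l+D-2}\quad(b^i1:=0),\qquad\quad a^ip:=x^ip-r^2b^ip. \label{ab}
\ee
Since $\Delta(x^ip)=2\partial_ip=\Delta(r^2b^ip)$, we have $a^ip\in V_{l+1}$ and $b^ip\in V_{l-1}$. Thus $t^i=a^i+b^i$ is the splitting of $t^i$ into a raising and a lowering part. The two parts are adjoint to each other and have norm at most 1.

Given weights $w_1,\dots,w_\Lambda>0$, set $w_l:=0$ for all other $l$ and define
\be
x_w^i:=w_{l+1}\,a^i+w_l\,b^i\qquad\mbox{on }V_l. \label{xw}
\ee
These are hermitean elements of $\A_\Lambda$ and, like the $t^i$, they transform as a vector under $O(D)$.

\begin{propo}\label{key}
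Let $\theta_l:=(w_l^2-w_{l+1}^2)/(2l+D-2)$ for $l\ge1$, and let $\theta_0$ be arbitrary. Then on $V_l$
\be
[x_w^i,x_w^j]=i\theta_lL_{ij},\qquad\quad x_w^ix_w^i=w_{l+1}^2+l\,\theta_l. \label{keyeq}
\ee
\end{propo}

\begin{proof}
Using $a^ib^j=t^ib^j-b^ib^j$ and (\ref{ab}), we find on $V_l$
$$
x_w^ix_w^j=\alpha\,a^ia^j+\beta\,b^ib^j+w_{l+1}^2(a^ib^j+b^ia^j)+\theta_l\,x^i\partial_j,
$$
with numbers $\alpha,\beta$ independent of $i,j$. The first three operators on the right are the parts of $t^it^j$ that change the degree by $2,-2,0$. As $[t^i,t^j]=0$ and $t^it^i=1$, they are symmetric in $i,j$, and their contractions are $0,0,1$. Finally, $x^i\partial_j-x^j\partial_i=iL_{ij}$ and $x^i\partial_i=l$.
\end{proof}

Put $e_l:=l(l+D-3)$, so that $e_{l+1}-e_l=2l+D-2$. Then $\theta_l$ is constant as long as $w_l^2$ is an affine function of $e_l$. We need two such choices ($1\le l\le\Lambda$):
\be
\begin{array}{ll}
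\ox^i:=x_w^i\quad&\mbox{with }\ w_l=c_l:=\sqrt{1+e_l/k},\\[4pt]
X^i:=x_w^i\quad&\mbox{with }\ w_l=d_l:=\sqrt{e_{\Lambda+1}-e_l}.
\end{array} \label{weights}
\ee
The $\ox^i$ are the coordinates of \cite{FP}, denoted there by $\xi^i$ when $D=2$. That paper finds them by an asymptotic analysis of the well and then takes them as exact definitions, to which (A)--(C) refer. We assume throughout that
\be
k>\Lambda^4/8. \label{k}
\ee
This is weaker than the consistency conditions under which the models are defined, namely $\Lambda^2<2\sqrt{2k}-2$ for $D=2$ and $\Lambda(\Lambda+1)\le2\sqrt{2k}$ for $D=3$.

\begin{propo}\label{propA}
Let $K:=(1+e_{\Lambda+1}/k)/(2\Lambda+D-2)$. On $\Hi_\Lambda$
\begin{gather}
[\ox^i,\ox^j]=i\Big(-\frac1k+K\tP_\Lambda\Big)\oL_{ij}, \label{snyder}\\
\R^2:=\ox^i\ox^i=1+\frac{\oL^2+D-2}{k}-(\Lambda+D-2)K\tP_\Lambda, \label{radius}
\end{gather}
and $(\ox^1\pm i\ox^2)^{2\Lambda+1}=0$. The $\ox^i$ generate $\A_\Lambda$.
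\end{propo}

\begin{proof}
Here $\theta_l=-1/k$ for $l<\Lambda$ and $\theta_\Lambda=K-1/k$, so (\ref{keyeq}) gives (\ref{snyder}) and (\ref{radius}). The operators $\ox^1\pm i\ox^2$ shift by $\pm1$ the eigenvalues $-\Lambda,\dots,\Lambda$ of $\oL_{12}$, which gives the nilpotency.

$\R^2$ equals $c_1^2$ on $V_0$ and is larger on $V_l$ for $0<l<\Lambda$. On $V_\Lambda$ it equals $\Lambda\theta_\Lambda\le c_\Lambda^2/2<c_1^2$, because $e_\Lambda-2e_1\le\max(0,\Lambda^2-2)\le\Lambda^4/8<k$. Hence the rank one projector $\tP_0$ is a polynomial in $\R^2$. For null $\zeta$ we have $(\zeta\cdot b)(\zeta\cdot t)^l=0$, and therefore
\be
(\zeta\cdot\ox)^l\,1=c_1\cdots c_l\,(\zeta\cdot t)^l. \label{cyclic}
\ee
So every vector of $\Hi_\Lambda$ has the form $A1$, with $A$ a polynomial in the $\ox^i$. The products $A\tP_0A'^\dagger$ then give all rank one operators.
\end{proof}

\begin{propo}\label{propB}
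The operators $\oL_{ij}$ and $\oL_{i,D+1}:=X^i$ define an $O(D)$-equivariant irreducible unitary representation $\pi_\Lambda$ of $so(D+1)$ on $\Hi_\Lambda$, and $\A_\Lambda=\pi_\Lambda[Uso(D+1)]$. Moreover
\be
X^iX^i+\oL^2=\Lambda(\Lambda+D-1),\qquad\quad \ox^i=\gamma(\lambda)X^i\gamma(\lambda), \label{real}
\ee
where $\gamma$ is any positive solution of $\gamma(l-1)\gamma(l)=c_l/d_l$, $1\le l\le\Lambda$.
\end{propo}

\begin{proof}
The formula for $d_l$ vanishes at $l=\Lambda+1$, so now $\theta_l=1$ for all $l\le\Lambda$. Thus (\ref{keyeq}) gives $[X^i,X^j]=i\oL_{ij}$ and the first relation in (\ref{real}). The other commutation relations of $so(D+1)$, and the equivariance, say that $X^i$ is a vector and $\oL_{ij}$ a tensor under $O(D)$. The second relation in (\ref{real}) is read off (\ref{xw}), and any $\gamma(0)>0$ determines a solution $\gamma$. On $\Hi_\Lambda$ the invariant operator $\gamma(\lambda)$ is a polynomial in $\oL^2$. Hence $\pi_\Lambda[Uso(D+1)]$ contains the $\ox^i$ and equals $\A_\Lambda$. In particular $\pi_\Lambda$ is irreducible.
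\end{proof}

We now define the fuzzy functions. For $Y\in V_j$ let $\widehat Y\in\A_\Lambda$ be obtained by substituting the $\ox^i$, in completely symmetrized order, into the harmonic polynomial $Y$. The map $Y\mapsto\widehat Y$ is linear and $O(D)$-equivariant, and it sends $(\zeta\cdot t)^j$ to $(\zeta\cdot\ox)^j$. It therefore yields the fuzzy harmonics of \cite{FP}, which are the powers of $\ox^1\pm i\ox^2$ for $D=2$, and the normalized descendants of $(\ox^1+i\ox^2)^j$ under the lowering operator for $D=3$. As in \cite{FP}, $\C_\Lambda$ is the span of the $\widehat Y$ with $j\le2\Lambda$, and
\be
\hat f_\Lambda:=\sum_{j=0}^{2\Lambda}\widehat{f_j}\in\C_\Lambda,\qquad\quad f_j:=\tP_jf\in V_j. \label{hatf}
\ee
By (\ref{k}), any product of at most $2\Lambda$ nonzero weights $c_l$ lies in $[1,\kappa]$, where
\be
\kappa:=c_\Lambda^{2\Lambda}\le e^{\Lambda^3/k}\le e^{8/\Lambda}. \label{kappa}
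\ee
Recall that a strongly convergent sequence of operators is bounded in norm (Banach--Steinhaus), so that strong limits of sequences can be multiplied. Hence all of (\ref{limits}) follows from the first limit, applied to $f$, $g$ and $fg$.

\section{$D=2$: the fuzzy circle}
\label{D2}

Let $\xi^\pm:=(\ox^1\pm i\ox^2)/\sqrt2$, $\oL:=\oL_{12}$ and $\mu:=1+\Lambda(\Lambda+1)/k$, and let $\Pi_m$ project on $u^m$. The $u^m$ with $|m|\le\Lambda$ form an orthonormal basis of $\Hi_\Lambda$. We have $\oL u^m=mu^m$, $[\oL,\xi^\pm]=\pm\xi^\pm$, $(\xi^+)^\dagger=\xi^-$, and
$$
\sqrt2\,\xi^\pm u^m=\sqrt{1+m(m\pm1)/k}\;u^{m\pm1}\qquad(|m|,|m\pm1|\le\Lambda).
$$
Since $K=\mu/(2\Lambda)$, Proposition \ref{propA} is assertion (A), with the relations
$$
[\xi^+,\xi^-]=-\frac{\oL}k+\frac\mu2(\Pi_\Lambda-\Pi_{-\Lambda}),\qquad
\R^2=1+\frac{\oL^2}k-\frac\mu2(\Pi_\Lambda+\Pi_{-\Lambda}).
$$

\subsection{Realization through $Uso(3)$}

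By Proposition \ref{propB}, $E^0:=\oL$ and $E^\pm:=(X^1\pm iX^2)/\sqrt2$ obey $[E^+,E^-]=E^0$ and $[E^0,E^\pm]=\pm E^\pm$, with Casimir $\Lambda(\Lambda+1)$. The step between $u^{s-1}$ and $u^s$ has $e_l=s(s-1)$. Taking the ratio of the weights (\ref{weights}), we obtain (B) in the form\footnote{$F(\pm E^0)$ acts only on the range of $E^\pm$, where it is finite. The function printed in \cite{FP} has an extra factor $1/\sqrt2$, which corresponds to the normalization $E^\pm=X^1\pm iX^2$.}
$$
\xi^\pm=F(\pm E^0)\,E^\pm,\qquad\quad F(s):=\sqrt{\frac{1+s(s-1)/k}{\Lambda(\Lambda+1)-s(s-1)}}.
$$

\subsection{Convergence to quantum mechanics on $S^1$}

\begin{propo}\label{conv2}
The strong limits (\ref{limits}) hold for all $f,g\in B(S^1)$.
\end{propo}

\begin{proof}
For $|m|,|n|\le\Lambda$, the matrix element $\langle u^n,\hat f_\Lambda u^m\rangle$ is $\langle u^n,fu^m\rangle$ times a product of $|n-m|$ nonzero weights. Since $\|fu^m\|=\|f\|$, (\ref{kappa}) gives
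$$
\|\hat f_\Lambda-P_\Lambda fP_\Lambda\|_{HS}\le(\kappa-1)\sqrt{2\Lambda+1}\,\|f\|\to0.
$$
Moreover $P_\Lambda fP_\Lambda\to f$ strongly, because $P_\Lambda\to1$ strongly.
\end{proof}

\section{$D=3$: the fuzzy sphere}
\label{D3}

Let $L_i:=\frac12\varepsilon^{ijh}L_{jh}$. Now $c_l^2=1+l^2/k$ and $K=\frac1k+\frac{1+\Lambda^2/k}{2\Lambda+1}$, and Proposition \ref{propA} gives
$$
[\ox^i,\ox^j]=i\varepsilon^{ijh}\Big(-\frac1k+K\tP_\Lambda\Big)\oL_h,\qquad
\R^2=1+\frac{\oL^2+1}k-(\Lambda+1)K\tP_\Lambda.
$$
The raising and lowering parts of the identity $t^iL_i=0$ are $a^iL_i=0$ and $b^iL_i=0$, so
\be
\ox^i\oL_i=0,\qquad X^i\oL_i=0. \label{perp}
\ee
The remaining relations in \cite[Proposition 4.1]{FP} state that $\ox^i$ and $\oL_i$ are hermitean vectors, and list the eigenvalues of $\oL^2$ and $\oL_3$. They hold by construction, so (A) is proved.

\subsection{Realization through $Uso(4)$}

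By Proposition \ref{propB} and (\ref{perp}), the operators $\frac12(\oL_i\pm X^i)$ span two commuting copies of $su(2)$, both with Casimir $\frac\Lambda2(\frac\Lambda2+1)$. This is (B). The closed form of $\gamma$ given in \cite{FP} can be written as
$$
\gamma(l)^2=\frac{|G(l+i\sqrt k)|^2}{\sqrt k\;G(\Lambda+1+l)\,G(\Lambda-l)},\qquad\quad
G(s):=\frac{\Gamma(\frac s2+1)}{\Gamma(\frac{s+1}2)}.
$$
It solves our recursion, since $G(s)G(s-1)=s/2$ gives
$$
\gamma(l)^2\gamma(l-1)^2=\frac{1+l^2/k}{(\Lambda+1)^2-l^2}=\frac{c_l^2}{d_l^2}.
$$

\subsection{Convergence to quantum mechanics on $S^2$}

On the circle each matrix element of $\hat f_\Lambda$ involves a single product of weights. On the sphere it involves an average of such products.

\begin{propo}\label{average}
For $l,l'\le\Lambda$ and $j\le2\Lambda$ there is a number $\mu_{l'jl}\in[0,\kappa]$ such that
\be
\tP_{l'}\widehat Y\tP_l=\mu_{l'jl}\,\tP_{l'}Y\tP_l\qquad\mbox{for all }Y\in V_j. \label{mu}
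\ee
If $l+l'\le\Lambda$, it can be taken in $[1,\kappa]$.
\end{propo}

\begin{proof}
It suffices to treat $Y=(\zeta\cdot t)^j=(a+b)^j$, where $\zeta$ is null, $a:=\zeta\cdot a$ and $b:=\zeta\cdot b$. For $p\in V_n$, apply $\zeta\cdot\partial$ to $(\zeta\cdot x)p=ap+r^2bp$ and set $r=1$. The result is $(2n+1)(a+b)b=(2n+3)ba+2(a+b)b+(2n-1)b^2$, that is
\be
(2n+3)\,ba=(2n-1)\,ab\qquad\mbox{on }V_n. \label{swap}
\ee
On $V_0$ both $ab$ and $ba$ vanish. Hence, on $V_l$, every word $\omega$ with $j-q$ letters $a$ and $q$ letters $b$ equals $\rho_\omega\,a^{j-q}b^q$, with $\rho_\omega>0$ independent of $\zeta$.

Now $\tP_{l'}Y\tP_l$ is the sum of the words with $l+j-2q=l'$. The block $\tP_{l'}\widehat Y\tP_l$ is the same sum, with each word multiplied by the product $c_\omega$ of the $j$ weights it meets. If there are no such words, or if $q>l$, both blocks vanish and we take $\mu_{l'jl}=1$. Otherwise (\ref{mu}) holds with
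$$
\mu_{l'jl}=\sum_\omega\rho_\omega c_\omega\Big/\sum_\omega\rho_\omega.
$$
Here $c_\omega=0$ if $\omega$ climbs above the level $\Lambda$, and $c_\omega\in[1,\kappa]$ if it does not. No word climbs above $l'+q\le l'+l$.
\end{proof}

Let $\W$ be the space of functions with $\|\phi\|_\W:=\sum_l\sqrt{2l+1}\,\|\tP_l\phi\|<\infty$. By the Cauchy--Schwarz inequality it contains the Sobolev spaces $H^s$ with $s>1$, and hence $C^2(S^2)$.

\begin{propo}\label{conv3}
Let $f,g\in B(S^2)$.
\begin{itemize}
\item[(a)] $\hat f_\Lambda\phi\to f\phi$ in ${\cal L}^2(S^2)$ for every $\phi\in\W$.
\item[(b)] $\hat f_\Lambda\to f$ strongly if and only if $\sup_\Lambda\|\hat f_\Lambda\|_{op}<\infty$, and this is the case for $f\in\W$. In particular (\ref{limits}) holds for $f,g\in C^2(S^2)$.
\item[(c)] Let $M:=\lfloor\Lambda/2\rfloor$ and $\tilde f_\Lambda:=P_M\hat f_\Lambda P_M\in\A_\Lambda$. Then $\tilde f_\Lambda\to f$, $\widetilde{(fg)}_\Lambda\to fg$ and $\tilde f_\Lambda\tilde g_\Lambda\to fg$ strongly.
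\end{itemize}
\end{propo}

\begin{proof}
$P_\Lambda fP_\Lambda$ is the sum of the blocks $\tP_{l'}f_j\tP_l$ with $l,l'\le\Lambda$ and $j\le2\Lambda$. These are mutually orthogonal for the Hilbert--Schmidt product. This is clear for different pairs $(l',l)$, and blocks with different $j$ lie in inequivalent representations of $SO(3)$. Also $\|f\tP_l\|_{HS}^2=\sum_m\|fY_l^m\|^2=(2l+1)\|f\|^2$. Therefore Proposition \ref{average} gives
\begin{gather}
\|\hat f_\Lambda\tP_l\|_{HS}\le\kappa\sqrt{2l+1}\,\|f\|, \label{HS1}\\
\|\tilde f_\Lambda-P_MfP_M\|_{HS}\le(\kappa-1)(M+1)\|f\|. \label{HS2}
\end{gather}

(a) If $f$ and $\phi$ are polynomials, the claim is clear: finitely many $c_l$ enter, and each tends to 1. It extends by density, because (\ref{HS1}) implies $\|(\hat f_\Lambda-f)\phi\|\le(\kappa+1)\|f\|\,\|\phi\|_\W$.

(b) The equivalence follows from (a), the density of $\W$ and the Banach--Steinhaus theorem. The operator $\sum_m(\widehat{Y_j^m})^\dagger\widehat{Y_j^m}$ commutes with rotations, so it is a scalar on each $V_l$. Taking its trace on $V_l$ and using (\ref{HS1}), we see that this scalar is at most $\kappa^2(2j+1)$. By Cauchy--Schwarz, $\|\widehat{f_j}\|_{op}\le\kappa\sqrt{2j+1}\,\|f_j\|$. Hence $\|\hat f_\Lambda\|_{op}\le\kappa\|f\|_\W$.

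(c) By (\ref{HS2}) and (\ref{kappa}) the $\tilde f_\Lambda$ are uniformly bounded. By (a) they converge to $f$ on polynomials, and hence strongly.
\end{proof}

The restrictions in (a) and (b), and the projectors in (c), cannot simply be dropped.

\begin{propo}\label{counter}
There is $f\in C(S^2)$ such that, for any $k(\Lambda)$ obeying (\ref{k}), no sequence $A_\Lambda\in\C_\Lambda$ converges strongly to $f$. In particular all three limits (\ref{limits}) fail for this $f$ and $g=1$.
\end{propo}

The proof is in the Appendix. The conflict with \cite[Proposition 4.3]{FP} has a simple origin. The proof given there bounds $|1-c_\omega|$ by $e^{j\Lambda^2/2k}-1$ for all products $c_\omega$ of $j$ weights, but some of these products contain the factor $c_{\Lambda+1}=0$. For example, (\ref{swap}) gives
$$
\mu_{\Lambda2\Lambda}=c_\Lambda^2\,\frac{2\Lambda+3}{4\Lambda+2}\longrightarrow\frac12,
$$
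however fast $k$ grows.

\section{Final remarks and conclusions}
\label{final}

The Snyder relations and the $so(D+1)$ relations are two cases of the identity (\ref{keyeq}). The term $K\tP_\Lambda$ appears in the former because the formula for $c_l$ has to be cut off at $l=\Lambda+1$, while the formula for $d_l$ vanishes there by itself.

The same cutoff explains why the limits differ in the two dimensions. On the circle, a power of $u$ that leads from $\Hi_\Lambda$ to $\Hi_\Lambda$ never leaves $\Hi_\Lambda$ on the way. On the sphere it can leave and return, and such paths are lost in $\widehat Y$.

The counterexample leaves the physical conclusion of \cite{FP} intact, because the dynamics converges for every real bounded potential $f$. Indeed, by Proposition \ref{conv3}(a) the self-adjoint operators $\oL^2+\hat f_\Lambda$ converge to $L^2+f$ on the polynomials, which form a common core. Convergence of self-adjoint operators on a common core implies strong convergence of the unitary groups they generate \cite[Theorems VIII.25(a) and VIII.21]{RS}. We have not examined the limit theorems for general $D$ in \cite{Pisacane,Fiore}. Proposition \ref{counter} bears on them only insofar as they include (C) for $D=3$.

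\section{Appendix}

We prove Proposition \ref{counter}. For $f\in B(S^2)$ let $F(x):=\int\frac{1-|x|^2}{|x-t|^3}f(t)\,dt$ be its harmonic extension to the unit ball. Parametrize the equatorial disc $x^3=0$ by $z=x^1+ix^2$, and set
\be
B_n(f):=\frac{n+1}\pi\int_{|z|<1}F(z)\,(z^*)^n\,d^2z,\qquad n\ge0. \label{Bn}
\ee
These are the Taylor coefficients of the Bergman projection of $F$ restricted to the disc. Clearly $|B_n(f)|\le2\|f\|_\infty$. We show that they must be square summable if a continuous $f$ is a strong limit of elements of $\C_\Lambda$, and then that they need not be.

\subsection{Matrix elements next to the cutoff}

Let $v_l:=u^l/\|u^l\|\in V_l$. We claim that for every polynomial $f$ and every fixed $n$
\be
\lim_{\Lambda\to\infty}\langle v_\Lambda,\hat f_\Lambda v_{\Lambda-n}\rangle=B_n(f). \label{edge}
\ee
From $\|u^l\|^2=\int_0^1(1-s^2)^lds$ we get $uv_l=\nu_lv_{l+1}$, with $\nu_l=\sqrt{\frac{2l+2}{2l+3}}\to1$. Since $|u|^2+(t^3)^2=1$, it follows that
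$$
\|t^3v_l\|^2=1-\nu_l^2\to0,\qquad\quad\|u^*v_{l+1}-v_l\|^2\le2-2\nu_l\to0.
$$
Moreover $\|\ox^i-P_\Lambda t^iP_\Lambda\|_{op}\le2(c_\Lambda-1)\to0$. Writing $\zeta\cdot t=\alpha u+\beta u^*+\zeta^3t^3$, we conclude that for fixed $n$
$$
(\zeta\cdot\ox)\,v_{\Lambda-n}=\alpha\,v_{\Lambda-(n-1)}+\beta\,v_{\Lambda-(n+1)}+o(1),
$$
where the first term is absent if $n=0$.

Take $f=(\zeta\cdot t)^j$ with $\zeta$ null. The $\ox^i$ are uniformly bounded, so we may iterate the last formula $j$ times. The limit in (\ref{edge}) is zero unless $j=n+2q$ with an integer $q\ge0$. In that case it is $\alpha^{n+q}\beta^q$ times the number of walks from $n$ to $0$ with $j$ steps $\pm1$ that stay nonnegative. By the reflection principle this number is
$$
\binom jq-\binom j{q-1}=\frac{n+1}{n+q+1}\binom jq.
$$
On the other hand $F(z)=(\alpha z+\beta z^*)^j$. The binomial theorem and $\frac1\pi\int_{|z|<1}|z|^{2(n+q)}d^2z=\frac1{n+q+1}$ give the same value for $B_n(f)$. By linearity, (\ref{edge}) follows.

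\subsection{A necessary condition for strong convergence}

Suppose that $f$ is continuous and that $A_\Lambda\in\C_\Lambda$ converges strongly to $f$. Then $C:=\sup_\Lambda\|A_\Lambda\|_{op}$ is finite. We claim that
\be
\sum_{n\ge0}|B_n(f)|^2\le C^2. \label{necessary}
\ee
$A_\Lambda$ is the fuzzy version of some polynomial $h^\Lambda$. By (\ref{cyclic}) we have $\tP_jA_\Lambda1=c_1\cdots c_j\,h^\Lambda_j$. Since $A_\Lambda1\to f$, it follows that $h_j^\Lambda\to f_j$ for each $j$.

Let $S_N$ be the average over the rotations $R\in SO(3)$, taken with a probability density proportional to $(1+{\rm tr}R)^N$. This function is nonnegative and has its only maximum at $R=1$, so $S_Nf\to f$ uniformly. It is the character of $(V_0\oplus V_1)^{\otimes N}$, so $S_N$ annihilates $V_j$ for $j>N$. Thus, for fixed $N$, we have $S_Nh^\Lambda\to S_Nf$ in the finite-dimensional space $\Hi_N$.

By equivariance, the fuzzy version $A'_\Lambda$ of $S_Nh^\Lambda$ is an average of unitary conjugates of $A_\Lambda$. Hence $\|A'_\Lambda\|_{op}\le C$, and Bessel's inequality gives
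$$
\sum_{n=0}^{n_0}|\langle v_\Lambda,A'_\Lambda v_{\Lambda-n}\rangle|^2\le C^2\qquad(n_0\le\Lambda).
$$
Letting $\Lambda\to\infty$ and using (\ref{edge}), we get $\sum_{n\le n_0}|B_n(S_Nf)|^2\le C^2$. Letting $N\to\infty$ and then $n_0\to\infty$ proves (\ref{necessary}).

\subsection{Proof of Proposition \ref{counter}}

We violate (\ref{necessary}) by a gliding hump construction. We have $B_n(u^n)=1$. By rotation about the third axis, $B_n\big(u^m\chi(t^3)\big)=0$ for $m\ne n$ and any bounded $\chi$.

Fix $\epsilon>0$. If $x$ lies in the equatorial disc and $|t^3|\ge\epsilon$, then $|x-t|\ge\epsilon$. Therefore
$$
\big|B_n\big(u^n\,1_{\{|t^3|\ge\epsilon\}}\big)\big|\le\frac{2(n+1)}{\epsilon^3}\int_0^1(1-r^2)\,r^{n+1}dr\le\frac4{n\epsilon^3}.
$$
For any $n>8/\epsilon^3$ this gives $|B_n(u^n1_{\{0<|t^3|<\epsilon\}})|>\frac12$. By dominated convergence there is then a continuous $\chi:[-1,1]\to[0,1]$, with compact support in $\{0<|s|<\epsilon\}$, such that $|B_n(u^n\chi(t^3))|>\frac12$.

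Repeat this choice, each time taking $\epsilon$ smaller than the distance from $0$ to the previous supports. We obtain $n_1<n_2<\cdots$ and functions $\chi_1,\chi_2,\dots$ with disjoint supports. The series
$$
f:=\sum_{p=1}^\infty\frac1{\sqrt p}\;u^{n_p}\,\chi_p(t^3)
$$
converges uniformly, because its terms have disjoint supports and tend uniformly to zero. So $f$ is continuous, and it does not depend on $k$. But $|B_{n_p}(f)|^2>1/(4p)$ for every $p$, so the sum in (\ref{necessary}) diverges. Hence no sequence $A_\Lambda\in\C_\Lambda$ converges strongly to $f$. \qed

\end{document}
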